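\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Inhomogeneous almost symmetric submanifolds]{A short proof of the
classification of inhomogeneous almost symmetric submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C40, 53C42, 53C35}
\keywords{Almost symmetric submanifolds; symmetric submanifolds;
cohomogeneity one}

\begin{document}

\begin{abstract}
We derive the Gorodski--Olmos classification of inhomogeneous almost
symmetric submanifolds of Euclidean space from Ferus' theorem by elementary
arguments, with no use of holonomy or of the uniqueness of extrinsic
splittings.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold $S$ of a Euclidean space is \emph{(extrinsically) symmetric}
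when, for each $x\in S$, the reflection in the affine normal space at $x$
carries $S$ to itself. This reflection is the \emph{symmetry} of $S$ at $x$.
Ferus~\cite{Fe} proved that, apart from a Euclidean factor, such a
submanifold is an orbit of an \emph{s-representation}, that is, of the
isotropy representation of a semisimple symmetric space (see also~\cite{EH}).
The list of the orbits that occur goes back to Kobayashi and Nagano~\cite{KN}.

Gorodski and Olmos~\cite{GO1} weakened the condition by leaving one tangent
direction unreflected. An \emph{almost symmetry} of a submanifold $M$ at $p$
is a reflection in an affine subspace $p+H^\perp$, with $H$ a hyperplane of
$T_pM$, that carries $M$ to itself. If there is one at each point, $M$ is
\emph{almost symmetric}. They studied the homogeneous case in~\cite{GO1} and
settled the inhomogeneous case in~\cite{GO2}. The purpose of this note is to
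give a simpler proof of the latter result, which we now state. Submanifolds
are connected, and homogeneity and irreducibility are meant in the extrinsic
sense.

\begin{thm}[Gorodski--Olmos]\label{main}
For $i=1,\ldots,r$, where $r\geq0$, let a compact connected Lie group $K_i$
act on $V_i$ by an irreducible s-representation, and let $v_i\neq0$ be a
vector with symmetric orbit. Let $V_0$ be a Euclidean space, possibly zero,
and let $K=K_1\times\cdots\times K_r$ act factorwise on
$V=V_0\oplus V_1\oplus\cdots\oplus V_r$. In
\[ E=V_0\oplus\R v_1\oplus\cdots\oplus\R v_r \]
take a properly embedded curve $L$, other than a straight line, whose
projection to $V_0$ is full and whose projection to each $\R v_i$ is
nonconstant and avoids~$0$. Define $M$ in one of the following ways.
\begin{enumerate}
\item[1.] Assume $r\geq1$, and put $M=KL\subset V$.
\item[2.] Assume that, for some nonzero $w\in V_0$, the curve $L$ is
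preserved by the reflection in $w^\perp$ and does not lie in $w^\perp$.
For $k\geq2$, let $SO(k)$ rotate $\R^{k-1}\oplus\R w$ and fix its orthogonal
complement, and put $M=(SO(k)\times K)L\subset\R^{k-1}\oplus V$.
\item[3.] Assume the same of two orthogonal nonzero vectors $w$, $w'\in V_0$.
For $k$, $k'\geq2$, let $SO(k)$ and $SO(k')$ likewise rotate
$\R^{k-1}\oplus\R w$ and $\R^{k'-1}\oplus\R w'$, and put
$M=(SO(k)\times SO(k')\times K)L\subset\R^{k-1}\oplus\R^{k'-1}\oplus V$.
\end{enumerate}
Then $M$ is a full, irreducible, properly embedded, almost symmetric
submanifold, and it is homogeneous only if it is a round sphere.

In the other direction, a full, irreducible, properly embedded, almost
symmetric submanifold of dimension at least two that is not homogeneous is
congruent to one of these.
\end{thm}

\begin{rmk}
Our wording differs from that of~\cite[Theorem~1.1]{GO2} on three points that
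need care. First, case~1 with $r=0$ would give all full curves. For curves
every assertion is trivial except inhomogeneity, which fails for a helix.
Second, a straight line meets the other hypotheses only in case~2 with $r=0$.
It gives $M=\R^k$, which is reducible and homogeneous, and so must be excluded.
Third, we do not require $v_1+\cdots+v_r\in L$. In cases~1 and~2 this can
always be arranged by rescaling the $v_i$ and translating $L$. In case~3 it
must be read modulo $V_0$, since $L$ misses $w^\perp\cap w'^\perp$ by
Lemma~\ref{profile}(a).
\end{rmk}

The proof in~\cite{GO2} relies on the structure theorem of~\cite{GO1} and on
normal holonomy for the converse, on a uniqueness theorem for extrinsic
product decompositions for irreducibility, and on Simons' theory of holonomy
systems for inhomogeneity. We replace these, in the same order, by three
observations.
\begin{itemize}
\item Any two points of a symmetric submanifold are exchanged by a symmetry.
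This forces an equivariant map to rescale the factors (Lemma~\ref{swap}).
\item The tangent spaces of $M$ along $L$ intersect in a common hyperplane,
and any splitting of $M$ must respect it (Lemma~\ref{irred}).
\item If $M$ is homogeneous, the radii of the factors solve a Jacobi equation
with constant coefficients, and so each has a zero (Proposition~\ref{inhom}).
\end{itemize}
Besides basic Riemannian geometry we quote only Ferus' theorem, the existence
of principal orbits, and Whitney's theorem on even functions.

The plan of Section~\ref{charact}, which is to sweep out $M$ by moving a
symmetric principal orbit along a normal geodesic, is that of~\cite{GO2}. So
is the use of even functions in Lemma~\ref{smooth}. Lemmas~\ref{axis}
and~\ref{profile}(a),(b) are in essence contained in~\cite{GO1,GO2}, and are
proved again here. The exchange of two points is Gelfand's classical trick
from the theory of spherical functions~\cite{Ge}. The averaging in
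Section~\ref{sec:inhom} is a standard device for fixed point sets in
homogeneous spaces.

\section{Preliminary material}

We begin with the fixed point set of an almost symmetry.

\begin{lem}\label{axis}
Let $M$ be properly embedded, and let the reflection $\sigma$ in $p+H^\perp$
be an almost symmetry of $M$ at $p$. The component $L$ through $p$ of the
fixed point set of $\sigma|_M$ is a properly embedded geodesic of $M$, and
$T_qM=H\oplus T_qL$ is an orthogonal decomposition for all $q\in L$.
\end{lem}

\begin{proof}
A component of the fixed point set of an isometry is a closed totally geodesic
submanifold, whose tangent spaces are the fixed spaces of the differential.
Looking at $p$ gives $\dim L=1$. Hence the $(-1)$-eigenspace of $d\sigma$ on
$T_qM$ has dimension $\dim M-1$. It lies in $H$, so it equals $H$.
\end{proof}

To treat the three cases of Theorem~\ref{main} together, we count the groups
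$SO(k)$ and $SO(k')$ among the $K_i$. From now on the notation is therefore
the following. We have an orthogonal decomposition
\[ V=U\oplus V_1\oplus\cdots\oplus V_m,\qquad x=x_0+x_1+\cdots+x_m. \]
Each $V_i$ carries an irreducible s-representation of a compact connected
group $K_i$, and $e_i\in V_i$ is a unit vector with symmetric orbit
$S_i=K_ie_i$. The group $K=K_1\times\cdots\times K_m$ acts factorwise on $V$,
fixing $U$. We write $\rho_i$ for the reflection of $V$ in $e_i^\perp$, and put
\[ T_i=T_{e_i}S_i\neq0,\qquad H=T_1\oplus\cdots\oplus T_m,\qquad
   E=U\oplus\R e_1\oplus\cdots\oplus\R e_m\subset H^\perp. \]
Note that
\begin{equation}\label{inv}
\text{a $K$-invariant subspace $Y\subset V$ is the sum of $Y\cap U$ and some
of the $V_i$.}
\end{equation}
Indeed, if $y\in Y$ has $y_i\neq0$ for some $i\geq1$, then $ky-y$ is a nonzero
element of $Y\cap V_i$ for a suitable $k\in K_i$, and so $V_i\subset Y$.

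\begin{thm}[{Ferus~\cite{Fe}; see~\cite[Theorem~2.8.8]{BCO}}]\label{ferus}
Let $S$ be a properly embedded symmetric submanifold of a Euclidean space.
For a suitable origin, the ambient space is an orthogonal sum $F\oplus V$,
with $V$ as above and $m\geq0$, such that
$S=F\times a_1S_1\times\cdots\times a_mS_m$ for some $a_i>0$.
\end{thm}

\begin{lem}\label{swap}
Let $S=a_1S_1\times\cdots\times a_mS_m$ with $a_i>0$, and let $f:S\to V$ be a
map that commutes with every symmetry of $S$. Then there are $c\in U$ and
$\mu_i\in\R$ such that $f(x)=c+\mu_1x_1+\cdots+\mu_mx_m$ for all $x\in S$.
\end{lem}

\begin{proof}
By~\eqref{inv}, $S$ spans $W=V_1\oplus\cdots\oplus V_m$. Its symmetries are
linear orthogonal maps that fix $U$ pointwise. Given $x$, $y\in S$, the
symmetry at the midpoint of a geodesic joining them exchanges $x$ with $y$,
and hence $f(x)$ with $f(y)$. Thus the $U$-component of $f$ is a constant $c$,
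and
\begin{equation}\label{adj}
\langle f(x),y\rangle=\langle x,f(y)\rangle .
\end{equation}
By~\eqref{adj}, a linear relation among points of $S$ is also satisfied by the
$W$-components of their images. So $f-c$ extends to an element of the algebra
$\mathcal A$ of those endomorphisms of $W$ that commute with all symmetries
of~$S$.

Applying~\eqref{adj} to the elements of $\mathcal A$, we see that they are all
self-adjoint. Hence $AB=(AB)^*=BA$ in $\mathcal A$, and $W$ is the sum of the
finitely many joint eigenspaces of $\mathcal A$. The group $K$ preserves $S$,
so it normalizes $\mathcal A$ and permutes these eigenspaces. Being connected,
it preserves each one. By~\eqref{inv}, every element of $\mathcal A$ is then a
scalar on each $V_i$.
\end{proof}

Now let $m\geq1$ and let $L\subset E$ be a properly embedded curve. We
parametrize it by arc length on all of $\R$, periodically if $L$ is compact:
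\[ \gamma(t)=c(t)+\lambda_1(t)e_1+\cdots+\lambda_m(t)e_m,\qquad c(t)\in U. \]
Then
\begin{equation}\label{KL}
KL=\{c(t)+\lambda_1(t)y_1+\cdots+\lambda_m(t)y_m:\ t\in\R,\ y_i\in S_i\}.
\end{equation}
We call $L$ a \emph{profile} if:
\begin{enumerate}
\item[(P1)] $L$ is not a straight line, $c$ is full in $U$, and no $\lambda_i$
is constant;
\item[(P2)] for each $i$, either $\lambda_i>0$ everywhere, or else $S_i$ is
the unit sphere of $V_i$ and $\rho_iL=L$.
\end{enumerate}
Let $I$ be the set of indices of the second kind in (P2). For $i\in I$ the
function $\lambda_i$ takes both signs, so $I$ consists exactly of those $i$
for which $\lambda_i$ has a zero.

\begin{lem}\label{profile}
\begin{enumerate}
\item[(a)] If $L$ is a profile and $\lambda_i(t_0)=0$, then
$\rho_i\gamma(t_0+s)=\gamma(t_0-s)$ for all $s$, and $\gamma'(t_0)=\pm e_i$.
In particular, the zeros of $\lambda_i$ are isolated, and no other $\lambda_j$
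vanishes at them.
\item[(b)] For every profile, $I$ has at most two elements.
\item[(c)] The sets $M$ defined in Theorem~\ref{main} are exactly the sets
$KL$ with $L$ a profile.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The isometry $\rho_i|_L$ fixes $\gamma(t_0)$ and is not the identity, so
it reverses $L$ about that point. Differentiating gives
$\rho_i\gamma'(t_0)=-\gamma'(t_0)$.

(b) The $\rho_i$ with $i\in I$ generate a group $(\mathbb Z/2)^{|I|}$, which
acts faithfully on $L$ because no $\lambda_i$ vanishes identically. A finite
group of isometries of a line or a circle is cyclic or dihedral, and hence is
generated by two elements.

(c) Given the data of Theorem~\ref{main}, take $e_i=\pm v_i/|v_i|$ for
$i\leq r$, with the sign that makes $\lambda_i$ positive. In cases~2 and~3,
adjoin the s-representation of $SO(k)$ on $\R^{k-1}\oplus\R w$, with unit
vector $w/|w|$. In case~3 do the same for $w'$. Let $U$ be the orthogonal
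complement in $V_0$ of the vectors so used. Then $L$ is a profile.

Conversely, let $L$ be a profile. By~\eqref{KL}, we may replace $K_i$ by
$SO(V_i)$ for $i\in I$ without changing $KL$. Put
$V_0=U\oplus\bigoplus_{i\in I}\R e_i$. Let the $e_i$ with $i\in I$ play the
roles of $w$, $w'$, and the others those of the $v_i$. The projection of $L$
to $V_0$ is full, because $c$ is full in $U$ and, for $i\in I$, some chord
$\gamma(t)-\rho_i\gamma(t)$ of $L$ is a nonzero multiple of $e_i$. We obtain
case 1, 2 or~3 according as $|I|=0$, $1$ or~$2$.
\end{proof}

\section{Characterization of the inhomogeneous examples}\label{charact}

In view of Lemma~\ref{profile}(c), the next result is the converse part of
Theorem~\ref{main}.

\begin{prop}
Let $M$ be a full, irreducible, properly embedded, almost symmetric
submanifold of dimension at least two that is not homogeneous. Then, for a
suitable origin, $M=KL$ with $L$ a profile.
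\end{prop}

\begin{proof}
\emph{A symmetric hypersurface.}
The rigid motions preserving $M$ form a closed group $G$, which acts properly
on $M$. Choose $p$ on a principal orbit, so that $G_p$ acts trivially on the
normal space $\nu\subset T_pM$ of that orbit~\cite[\S2.1]{BCO}. Here
$\nu\neq0$, since otherwise $Gp$ would be open and closed in $M$. Let $\sigma$
be an almost symmetry at $p$, and let $L=\gamma(\R)$ be the geodesic of
Lemma~\ref{axis}, with unit speed and $\gamma(0)=p$. Since $\sigma\in G_p$, we
have $\nu=\R\gamma'(0)$. It follows that $G_p$ fixes $L$ pointwise, and that
$\sigma$ is the reflection in the affine normal space of $S=G^0p$ at $p$. As
$\sigma$ normalizes $G^0$, it preserves $S$. Conjugating by $G^0$, we see that
$S$ is a properly embedded symmetric submanifold whose symmetries all lie
in $G$. Moreover $M=G^0L$, because a shortest geodesic of $M$ from $S$ to a
given point leaves $S$ orthogonally.

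Apply Theorem~\ref{ferus} to $S$. For $u\in F$, the symmetries at $p$ and
$p+u$ compose to the translation by $2u$. So $M=F\times(M\cap F^\perp)$. Since
$\dim F<\dim M$, irreducibility gives $F=0$. Thus the ambient space is $V$,
and $m\geq1$. We choose the $e_i\in S_i$ so that $p=\sum a_ie_i$. Then
$T_pS=H$, and Lemma~\ref{axis} gives $T_{\gamma(t)}M=H\oplus\R\gamma'(t)$ for
all $t$.

\emph{The other orbits.}
Since $G_p$ fixes $\gamma(t)$, the formula $f_t(gp)=g\gamma(t)$ defines a
$G$-equivariant map on $Gp$. By Lemma~\ref{swap}, on $S$ it has the form
$f_t(x)=c(t)+\sum\mu_i(t)x_i$. Hence
\[ \gamma(t)=f_t(p)=c(t)+\textstyle\sum_i\lambda_i(t)e_i\in E,\qquad
   G^0\gamma(t)=f_t(S)=K\gamma(t), \]
where $\lambda_i=a_i\mu_i$ and $\lambda_i(0)=a_i>0$. Therefore $M=KL$.

\emph{The curve $L$ is a profile.}
If $\lambda_i$ is not everywhere positive, it has a zero $t_0$. Then $K_i$
fixes $q=\gamma(t_0)$, and so preserves $T_qM=H\oplus\R\gamma'(t_0)$. This
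space contains $T_i\neq0$, hence all of $V_i$. The orthogonal complement of
$T_i$ in $V_i$ contains $e_i$ and is orthogonal to $H$, so it equals
$\R e_i=\R\gamma'(t_0)$. Thus $S_i$ is a hypersurface of $V_i$, and is
therefore the whole unit sphere. By~\eqref{KL}, $\rho_i$ preserves $M$. It
fixes $q$ and reverses $\gamma'(t_0)$, so it preserves the geodesic $L$. This
proves (P2).

The curve $c$ is the projection of $M$ to $U$, so it is full. If $\lambda_i$
were constant, then $M$ would split off the factor $a_iS_i$, by~\eqref{KL}.
Finally, if $L$ were a straight line, each $\lambda_i$ would be a nonconstant
affine function and would have a zero. Then $\gamma'=\pm e_i$ for each $i$, so
$m=1$, $c$ is constant, and $M=c+V_1$ is homogeneous. This proves (P1).
\end{proof}

\section{Construction of the inhomogeneous examples}

For the rest of the paper, $L$ is a profile and $M=KL$.

\begin{lem}\label{smooth}
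The set $M$ is a properly embedded almost symmetric submanifold of $V$, and
\begin{equation}\label{tangent}
T_{k\gamma(t)}M=kH\oplus\R k\gamma'(t)\qquad(k\in K,\ t\in\R).
\end{equation}
The reflection $\sigma$ in $H^\perp$ is an almost symmetry at every point
of~$L$.
\end{lem}

\begin{proof}
The set $M$ is connected, and it is closed because $K$ is compact. Put
$N_i=V_i$ for $i\in I$, and let $N_i$ be the cone $\R_{>0}S_i$ otherwise. Then
$N=U\times N_1\times\cdots\times N_m$ is an embedded submanifold of $V$ of
dimension $\dim E+\dim H$. By (P2) and~\eqref{KL},
\[ M=\pi^{-1}(L),\qquad\text{where}\quad
   \pi:N\to E,\quad \pi(z)=z_0+\textstyle\sum_{j\geq1}|z_j|e_j . \]
Let $x\in M$. If $x_1,\ldots,x_m$ are nonzero, then $\pi$ is a submersion
near $x$. Suppose instead that $x_i=0$ for some $i\geq1$. By
Lemma~\ref{profile}(a) there is only one such $i$, and near $\pi(x)$ the curve
$L$ is the graph $\{se_i+h(s):|s|<\epsilon\}$ of a smooth even function $h$
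with values in $E\cap e_i^\perp$. So near $x$ the set $M$ is given in $N$ by
the equation
\[ z_0+\textstyle\sum_{j\neq0,i}|z_j|e_j=h(|z_i|). \]
The right side is smooth in $z_i$, since a smooth even function of $s$ is a
smooth function of $s^2$~\cite{Wh}. The left side is a submersion to
$E\cap e_i^\perp$ in the remaining variables. In both cases $M$ is, near $x$,
an embedded submanifold of $N$ of codimension $\dim E-1$. Thus
$\dim M=\dim H+1$.

Where no $\lambda_i(t)$ vanishes, \eqref{tangent} follows from~\eqref{KL} and
this dimension count. By continuity it holds everywhere. The reflection
$\sigma$ fixes $E$ pointwise and acts on $V_i$ as the symmetry of $S_i$ at
$e_i$, so it preserves $M$. By~\eqref{tangent}, $k\sigma k^{-1}$ is an almost
symmetry at $k\gamma(t)$.
\end{proof}

\begin{lem}\label{irred}
The submanifold $M$ is full and irreducible.
\end{lem}

\begin{proof}
The tangent vectors $k\gamma'(t)$ span a $K$-invariant subspace, which is all
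of $V$ by~\eqref{inv} and (P1). Hence $M$ is full.

Suppose that $M=M'\times M''$ with respect to an orthogonal decomposition
$V=V'\oplus V''$. The orthogonal projection $P$ onto $V'$ preserves every
tangent space of $M$. Since $L$ is not a straight line, \eqref{tangent} gives
\[ \bigcap_{t\in\R}T_{k\gamma(t)}M=kH . \]
So $P$ preserves $kH$ and, being self-adjoint, each line $\R k\gamma'(t)$. The
continuous function $|Pk\gamma'(t)|$ on the connected space $K\times\R$ thus
takes only the values $0$ and $1$, and is constant. Since the vectors
$k\gamma'(t)$ span $V$, either $V'=0$ or $V''=0$.
\end{proof}

\section{Inhomogeneity}\label{sec:inhom}

The following result completes the proof of Theorem~\ref{main}.

\begin{prop}\label{inhom}
If $M$ is homogeneous, then it is a round sphere.
\end{prop}

\begin{proof}
By Lemmas~\ref{axis} and~\ref{smooth}, $L$ is a geodesic of $M$ and a
component of the fixed point set of $\sigma|_M$. Homogeneity provides a
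Killing field $X$ of $V$, tangent to $M$, with $X(\gamma(0))=\gamma'(0)$. The
field $\frac12(X+\sigma_*X)$ has the same properties, and its flow $g_t$
commutes with $\sigma$. So $g_t$ preserves both $M$ and $L$, and
\[ g_t\gamma(s)=\gamma(s+t). \]
In particular, the spectrum of the Jacobi operator
$R_t=R(\cdot,\gamma'(t))\gamma'(t)$ of $M$ does not depend on $t$.

Fix $i$, and choose $Z$ in the Lie algebra of $K_i$ such that $u=Ze_i\in H$ is
a unit vector. The constant field $u$ is tangent to $M$ along $\gamma$, hence
parallel. Also $Z\gamma(t)=\lambda_i(t)u$ is a Jacobi field, being the
restriction of a Killing field. Therefore
\[ \lambda_i''u+\lambda_iR_tu=0 . \]
So the continuous function $\kappa(t)=\langle R_tu,u\rangle$ is an eigenvalue
of $R_t$ on the dense set where $\lambda_i\neq0$. It thus takes finitely many
values, and is constant. Now $\lambda_i$ is a nonconstant solution of
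$\lambda_i''+\kappa\lambda_i=0$ with $|\lambda_i'|\leq1$ on all of $\R$. This
excludes $\kappa<0$, and for $\kappa\geq0$ every nonconstant solution has a
zero. Hence every index $i$ belongs to~$I$.

Let $t_0$ be a zero of $\lambda_1$. By Lemma~\ref{profile}(a), $\rho_1$
reverses $\gamma'''(t_0)$, so $\gamma'''(t_0)=b\gamma'(t_0)$ for some
$b\in\R$. Applying $g_t$ gives $\gamma'''=b\gamma'$ everywhere. Here
$b=-|\gamma''|^2$, which is negative because $L$ is not a straight line. So
$L$ is a circle. Its center $o\in E$ is fixed by every $\rho_i$, and hence
lies in $U$. The direction of its plane contains every $e_i$, by
Lemma~\ref{profile}(a), and projects onto $U$, by (P1). So $\dim E=2$. Since
each $S_i$ is the unit sphere of $V_i$, we get
\[ \dim V=\dim E+\dim H=\dim M+1 . \]
Finally $K$ fixes $o$, so the closed hypersurface $M=KL$ lies in a sphere
centered at $o$, and must be that sphere.
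\end{proof}

\end{document}
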